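\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\Pm}{\mathsf{P}_{\mo'}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{The Non-Perturbative Carrollian Limit\\ of CFT Correlators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Carrollian limit of holographic correlators is known to produce flat space amplitudes in tree-level examples. This paper treats the limit for exact correlators, at every multiplicity, in every dimension $d\geq2$, and for symmetric traceless primaries of any spin. We consider any sequence of unitary CFTs whose Wightman functions stay bounded at fixed kinematics. No bulk description or large $N$ expansion is assumed. We first prove that the electrically rescaled in--out correlators are bounded as $c\to0$, and that the operators on each half of null infinity become free massless fields. We then show that all these correlators converge along a subsequence. Every limit is the set of Carrollian amplitudes of a single Poincar\'e-invariant operator $\cS$ on Fock space, with $\cS^\dagger\cS\leq1$. For scalars in $d\geq3$, we prove a formula for the partial waves of $\cS$ in terms of OPE data, which gives a necessary and sufficient condition for the four-point function to converge. We conclude with an exactly solvable example, showing that the subsequence and the inequality cannot be removed, and with open questions.
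\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The idea that the correlators of a holographic CFT contain the flat space $\cS$-matrix is almost as old as AdS/CFT \cite{Polchinski,Giddings,GGP,Penedones}. Carrollian holography gives it a geometric form. Massless amplitudes written in position space at null infinity, known as Carrollian amplitudes, obey the Ward identities of a Carrollian CFT \cite{DFHR,BBBD,MRY}. Sending the AdS radius $\ell$ to infinity amounts to sending the boundary speed of light $c=\ell^{-1}$ to zero. One therefore expects the $c\to0$ limit of CFT correlators to be Carrollian amplitudes. This correspondence is the central claim of the review \cite{Review}.

The evidence given in Section 9 of \cite{Review}, following \cite{Alday}, is a computation of the limit for scalar two- and three-point functions and for four-point contact and exchange diagrams in AdS$_4$, see also \cite{BDD,GR,KM}. The analysis has been extended to general dimension \cite{KRY}, to higher-point tree-level correlators \cite{ASZ,BDLP}, to top-down models \cite{LRY,Eden}, and to spinning two- and three-point functions \cite{MaR}. These works start from a bulk description or from an explicit correlator. The extension to loops in position space was posed as a problem in \cite{NZ}.

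Two questions raised in \cite{Review} cannot be decided diagram by diagram. The first is whether the limiting correlators belong to a consistent quantum theory. The second concerns interactions. Electric Carrollian theories regulated on a lattice become Gaussian in the continuum \cite{Cotler}, whereas Carrollian amplitudes are not Gaussian, and it was suggested that $c$ might be a better regulator.

In this paper, we address both questions using only unitarity, locality, conformal symmetry, and a bound on the correlators at fixed kinematics. We prove that the limit exists along subsequences at all multiplicities, and that it always consists of the Carrollian amplitudes of a Poincar\'e-invariant contraction $\cS$ on a massless Fock space. On a single copy of $\mathscr I$ the limit is always Gaussian, as it is on the lattice. Interactions survive only in correlators connecting $\mathscr I^-$ to $\mathscr I^+$. For scalars, we also determine the two-particle block of $\cS$ from the OPE data.

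Several ingredients come from earlier work. The description of scattering as evolution through a global time $\pi$, and its link with CFT unitarity, were developed in \cite{FKPS,FK}. Smeared operators that create flat space particles were obtained from free bulk fields in \cite{HN,Li}, and the flat limit of the state space was studied in \cite{BS,Nguyen}. Our contribution here is to derive the Fock structure and the existence of the limit in the interacting boundary theory. Phase shift formulae were proposed and studied in \cite{FKPS,MSZ,Paulos,Komatsu}. The closest non-perturbative results \cite{CHP,vRZ} concern four-point functions of gapped theories, where the external dimensions diverge. Our method adapts the strategy of Haag--Ruelle theory and of its massless version \cite{Ruelle,Buchholz}. It treats the rescaled operators as fluctuation operators in the sense of \cite{GVV}, and it uses conformal symmetry in place of a mass gap, in the spirit of \cite{FJ}. Section \ref{sec:descendants} borrows the restriction principle of \cite{OO}.

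The paper proceeds as follows. In Section \ref{sec:setup}, we give the assumptions and state the two results. In Section \ref{sec:strip}, we derive the limit on one copy of null infinity. In Section \ref{sec:S}, we construct $\cS$. In Section \ref{sec:four}, we compute its partial waves. Section \ref{sec:examples} contains examples, and Section \ref{sec:discussion} discusses what remains open.

\section{Carrollian limit on the cylinder}
\label{sec:setup}

In this section, we define the limit and state what will be proved.

\subsection{Assumptions}

We work on the Lorentzian cylinder $\mathbb R\times S^{d-1}$, $d\geq2$, with coordinates $(\tau,\bn)$ \cite{LM}. The generator of $\partial_\tau$ is denoted by $H$, and tensor components refer to orthonormal frames. We consider a sequence of theories labelled by numbers $c\to0$. Their couplings and spectra may depend on $c$ in any way compatible with the following conditions.
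\begin{itemize}
\item[(A1)] \emph{Unitarity.} The Hilbert space is the direct sum of a vacuum $\Omega$ and of unitary lowest-weight conformal multiplets. On $\Omega^\perp$ we have $H\geq\gamma$, with $\gamma>0$ independent of $c$. For $d\geq3$, the unitarity bounds give $\gamma=\frac{d-2}{2}$ automatically.
\item[(A2)] \emph{Locality.} There is a Hermitian symmetric traceless primary $\mo$ with the standard two-point function. Its dimension $\D$, spin $s$ and normalization are independent of $c$. It is an operator-valued tempered distribution on an invariant domain containing $\Omega$, and it commutes with itself at spacelike separation.
\item[(A3)] \emph{Boundedness.} For each $n$ there are $C$ and $k$, independent of $c$, such that
\begin{equation}
|\an{\mo(F_1)\cdots\mo(F_n)}|\leq C\prod_{i=1}^n\ \max_{j\leq k}\ \sup\,(1+|\tau|)^k|\nabla^jF_i| .
\end{equation}
\end{itemize}
Condition (A3) holds for a fixed CFT. By the uniform boundedness principle, it also holds whenever the correlators converge as tempered distributions, as is expected in a large $N$ limit. No stress tensor is required, so boundary correlators of a QFT in AdS are allowed. The arguments of Sections \ref{sec:strip} and \ref{sec:S} apply without change to finitely many mutually local primaries.

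\subsection{Electric scaling}

The antipodal map $\cT(\tau,\bn)=(\tau+\pi,-\bn)$ is an isometry that preserves every conformal Killing vector. The outgoing ($\e=+1$) and incoming ($\e=-1$) operators are
\begin{equation}\label{Phi}
\Phi^\e_c(u,\bn)=c^{\D-\frac{d-1}{2}}\,\mo\Big(\frac{\e\pi}{2}+cu,\ \e\bn\Big),
\end{equation}
where tensor indices on the two strips are identified using $\cT$. For $d=3$, the prefactor is the electric scaling $c^{\D-1}$ of \cite{Alday,Review}.

We smear these operators as $\Phi_c^\e(f)=\int du\,d\bn\,f\cdot\Phi_c^\e$. The space $\cD$ of test functions consists of those $f$ for which
\begin{equation}
\hat f(\omega,\bn)=\int du\,e^{i\omega u}f(u,\bn)
\end{equation}
is smooth and compactly supported away from $\omega=0$. There is no restriction on angles, so forward and collinear configurations are included. We write $f=f_++f_-$ and $\cD=\cD_+\oplus\cD_-$ according to the sign of $\omega$. The operator $\Phi^\e_c(f)$ changes $cH$ by an amount in the frequency support of $f$, so that
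\begin{equation}\label{kill}
\Phi^\e_c(f_-)\,\Omega=0=\Phi_c^\e(f_+)^\dagger\,\Omega .
\end{equation}
The correlators of interest are
\begin{equation}\label{G}
G_c^{m,n}=\an{\Phi^+_c(f_1)\cdots\Phi^+_c(f_m)\,\Phi^-_c(g_1)\cdots\Phi^-_c(g_n)} .
\end{equation}
Notice that (A3) does not directly bound \eqref{G}. Each $\tau$-derivative of a test function costs a factor $c^{-1}$, so the naive estimate diverges.

\subsection{Free fields at null infinity}

Let us write the Minkowski two-point function of $\mo$ as
\begin{equation}\label{rho}
\an{\mo(t,\vec y)\,\mo(0)}=\int\frac{d\omega\,d^{d-1}k}{(2\pi)^{d-1}}\,e^{-i\omega t+i\vec k\cdot\vec y}\,\rho(\omega,\vec k),\qquad \rho(\omega,\vec0)=\omega^{2\D-d}\varrho .
\end{equation}
Lorentz and scale covariance make $\rho$ smooth inside the forward cone, and $\varrho$ is a non-negative $SO(d-1)$-invariant matrix. For a unit-normalized scalar,
\begin{equation}\label{varrho}
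\varrho=\frac{2^{d-2\D}\,\pi^{d/2}}{\Gamma(\D)\,\Gamma(\D-\frac d2+1)} .
\end{equation}
For a conserved current or a stress tensor in $d\geq3$, conservation removes the time components, and $\varrho$ is proportional to the projector on spatial traceless tensors. These are the polarizations of a photon or a graviton in $d+1$ dimensions.

The one-particle space is the completion of $\cD_+$, modulo null vectors, in the inner product
\begin{equation}\label{inner}
(f,g)=\int_0^\infty d\omega\,\omega^{2\D-d}\int d\bn\ \hat f^\dagger\varrho\,\hat g .
\end{equation}
On the corresponding bosonic Fock space $\mathcal F$, we define
\begin{equation}\label{free}
\phi^\e(f)=\zeta^{\e}\,a^\dagger(f_+)+\zeta^{-\e}\,a\big(\overline{f_-}\big),\qquad \zeta=e^{i\pi(\D-s)/2}.
\end{equation}
The Poincar\'e group in $d+1$ dimensions acts on $\phi^\e$ by global conformal Carrollian transformations. The quanta are massless, with momentum $p=\omega(1,\bn)$, see Section \ref{sec:Ward}.

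\subsection{Results}

\paragraph{Result 1.} \emph{Assume (A1)--(A3). For all $m,n$ and all test functions in $\cD$:}
\begin{itemize}
\item[(a)] \emph{$G_c^{m,n}$ is bounded by a product of seminorms of the test functions, uniformly in $c$.}
\item[(b)] \emph{$G_c^{m,0}$ and $G_c^{0,n}$ converge to the correlators of the free fields \eqref{free}. At finite $c$, they obey Wick's theorem up to $O(c^\sigma)$, for every $\sigma<\min(\gamma,\frac12)$.}
\item[(c)] \emph{Every subsequence has a further subsequence along which all the $G_c^{m,n}$ converge. For each such limit there is a unique bounded operator $\cS$ on $\mathcal F$ with}
\begin{equation}\label{main}
\lim_{c\to0}G_c^{m,n}=\an{0|\phi^+(f_1)\cdots\phi^+(f_m)\ \cS\ \phi^-(g_1)\cdots\phi^-(g_n)|0} .
\end{equation}
\emph{It satisfies $\cS^\dagger\cS\leq1$, commutes with the Poincar\'e group, and is the identity on the vacuum and on one-particle states.}
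\end{itemize}

For a scalar, with $f_i\in\cD_-$ and $g_j\in\cD_+$, Equation \eqref{main} is the smeared form of
\begin{equation}
\lim_{c\to0}\Big\langle\prod_i\Phi_c^{\e_i}(u_i,\bn_i)\Big\rangle=\prod_i\left(\frac{\sqrt\varrho}{\zeta}\int_0^\infty d\omega_i\,\omega_i^{\D-1}e^{-i\e_i\omega_iu_i}\right)\an{p_{\rm out}|\cS|p_{\rm in}},
\end{equation}
where states are normalized with respect to $d^dp/\omega$. The right-hand side is the modified Mellin transform that defines Carrollian amplitudes \cite{Banerjee,BBBD,MRY}.

For the second result, let $d\geq3$ and let $\mo$ be a unit-normalized scalar with $\D>\frac{d-2}{2}$. Its OPE with itself contains symmetric traceless primaries $\mo'$ of dimension $\D'$ and even spin $J$. Let $Y_a$ be real harmonic polynomials of degree $J$, orthonormal on the sphere, and let $|\mo',a\rangle$ be the corresponding orthonormal primary states. The usual three-point function, evaluated at the Euclidean points $e^{i\tau_i}\bn_i$, gives
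\begin{equation}\label{three}
\an{\mo',a|\mo(\tau_1,\bn_1)\mo(\tau_2,\bn_2)|\Omega}=\lambda_{\mo'}\,e^{\frac i2\D'(\tau_1+\tau_2)}\,D^{\frac{\D'-J}{2}-\D}\ Y_a\big(e^{\frac i2\tau_{12}}\bn_1-e^{-\frac i2\tau_{12}}\bn_2\big),
\end{equation}
where $D=2\cos(\tau_{12}-i0)-2\,\bn_1\cdot\bn_2$. This fixes our normalization of the OPE coefficients $\lambda_{\mo'}$. We introduce the weights
\begin{equation}\label{weights}
w_{\mo'}=2c\,\frac{|\lambda_{\mo'}|^2}{\bar\lambda^2(\D')},\qquad \bar\lambda^2(\D')=2^{d+3}\,\pi^{1-\frac d2}\varrho^2\ 4^{-\D'}\,\D'^{\,4\D-\frac{3d}{2}} .
\end{equation}
The two-particle space contains each Poincar\'e representation of mass $M>0$ and even spin $J$ once. Hence the two-particle block of $\cS$ is multiplication by partial waves $S_J(M)$, with $|S_J|\leq1$.

\paragraph{Result 2.} \emph{For every even $J$ and every continuous $\chi$ with compact support in $(0,\infty)$,}
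\begin{align}
\lim_{c\to0}\ \sum_{\mo'\text{ of spin }J}w_{\mo'}\,\chi(c\D')&=\int dM\,\chi(M),\label{density}\\
\lim_{c\to0}\ \sum_{\mo'\text{ of spin }J}w_{\mo'}\,\chi(c\D')\,e^{-i\pi(\D'-2\D)}&=\int dM\,\chi(M)\,S_J(M).\label{phase}
\end{align}
\emph{The first limit holds along the whole sequence, and the second along any subsequence defining $\cS$. The four-point function $G^{2,2}_c$ converges along a given sequence if and only if all the sums in \eqref{phase} do.}

\section{Limit on one copy of null infinity}
\label{sec:strip}

In this section, we prove Result 1(b), together with the uniform bounds behind Result 1(a). The pullback of $\mo$ by $\cT^{\pm1}$ also satisfies (A2) and (A3). It is therefore enough to consider one strip, which we translate to $\tau=0$, and we drop the labels on $\Phi_c^\e$. Constants $C$ never depend on $c$. The exponent $q$ can be taken arbitrarily large, at the cost of changing $C$.

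\subsection{Cell decomposition}

Choose a maximal set of points $\bx\in S^{d-1}$ with mutual distances at least $c$. It has $O(N)$ elements, where
\begin{equation}
N=c^{-(d-1)},
\end{equation}
and a ball of radius $Rc$, $R\geq1$, contains $O(R^{d-1})$ of them. A \emph{cell operator} at $(\bx,m)$, $m\in\mathbb Z$, is an operator $A=c^{\D-d}\mo(F)$, with $F$ supported in $|\tau-cm|\leq c$ and $\dist(\bn,\bx)\leq2c$. We measure it by $|A|_k=\max_{j\leq k}c^j\sup|\nabla^jF|$. By locality, cell operators at $(\bx,m)$ and $(\by,m')$ commute unless
\begin{equation}\label{local}
\dist(\bx,\by)\leq c\,(|m|+|m'|+6).
\end{equation}

Let us show that for each $n$ there are $k$ and $p$ such that, wherever the cells are,
\begin{equation}\label{cell}
|\an{A_1\cdots A_n}|\leq C\prod_{i=1}^n(1+|m_i|)^p\,|A_i|_k .
\end{equation}
We normalize $|A_i|_k=1$ and set $R=1+\max|m_i|$ and $L=8nRc$. We need a bound by a power of $R$. If $L\geq\frac12$, then $c^{-1}\leq16nR$, and (A3) gives it directly.

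If $L<\frac12$, we join $i$ and $j$ when $\dist(\bx_i,\bx_j)\leq6Rc$, and we call the connected components clusters. Each cluster is supported in $|\tau|\leq L$, $\dist(\bn,\bx)\leq L$, for some $\bx$. We apply the dilatation by $L^{-1}$ of the Minkowski patch centred at $(0,\bx)$. It fixes $\Omega$ and maps each $A_i$ of the cluster to some $\mo(F'_i)$. Here $F_i'$ is supported in a fixed compact set, and its first $k$ derivatives are bounded by $C(L/c)^{k+|\D-d|}$. By (A3), for $k$ large enough, any product of at most $2^nn$ operators of one cluster and their adjoints has an expectation value bounded by a power of $R$.

By \eqref{local}, different clusters commute with each other and with each other's adjoints. If $X_1,\ldots,X_r$ are the ordered products within the clusters, the Cauchy--Schwarz inequality gives
\begin{equation}
|\an{X_1\cdots X_r}|^2\leq\an{X_1X_1^\dagger}\,\an{(X_2^\dagger X_2)\cdots(X_r^\dagger X_r)} .
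\end{equation}
After $r-1$ iterations, only single-cluster expectation values remain. This proves \eqref{cell}.

We now take a partition of unity $\chi_\bx$ on the sphere, with $\chi_\bx$ supported within $2c$ of $\bx$ and $|\nabla^j\chi_\bx|\leq C_jc^{-j}$. We write
\begin{equation}\label{CLT}
\Phi(f)=\frac{1}{\sqrt N}\sum_\bx A_\bx(f),\qquad A_\bx(f)=\sqrt N\,\Phi(\chi_\bx f).
\end{equation}
A partition of unity in $u$ splits $A_\bx(f)$ into cell operators at $(\bx,m)$, whose seminorms decay faster than any power of $|m|$. Hence the electric scaling is the normalization of a central limit theorem. Equations \eqref{local} and \eqref{cell} imply
\begin{align}
|\an{A_{\bx_1}\cdots A_{\bx_n}}|&\leq C,\label{b1}\\
|\an{A_{\bx_1}\cdots[A_{\bx_i},A_{\bx_{i+1}}]\cdots A_{\bx_n}}|&\leq C\big(1+\dist(\bx_i,\bx_{i+1})/c\big)^{-q}.\label{b2}
\end{align}
Here $A_{\bx_i}=A_{\bx_i}(f_i)$, and $C$ is a product of Schwartz seminorms of the $f_i$.

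\subsection{Uniform bounds}

By linearity, we may take each $f_i$ in $\cD_+$ or $\cD_-$. Multiplication by $\chi_\bx$ does not change the frequency support. By \eqref{kill}, each $A_{\bx_i}$ therefore annihilates the vacuum on the left or on the right. Commuting it to that side and using \eqref{b2}, we find that the correlator decays with the distance from $\bx_i$ to the nearest other point. Since this holds for every $i$,
\begin{equation}\label{isolated}
|\an{A_{\bx_1}\cdots A_{\bx_n}}|\leq C\Big(1+\max_i\min_{j\neq i}\dist(\bx_i,\bx_j)/c\Big)^{-q}.
\end{equation}

Consider the graph joining points at distance at most $Rc$. The number of configurations for which it has at most $r$ components is $O(N^rR^{n(d-1)})$. If the graph has no isolated vertex, then $r\leq\lfloor n/2\rfloor$. Summing \eqref{isolated} over dyadic values of $R$, we obtain
\begin{equation}\label{moments}
|\an{\Phi(f_1)\cdots\Phi(f_n)}|\leq C\,N^{\lfloor n/2\rfloor-n/2},
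\end{equation}
where $C$ is a product of Schwartz seminorms of the $f_{i\pm}$. The one-point function vanishes by \eqref{kill}.

Suppose now that three adjacent factors are replaced by a double commutator. The bound \eqref{isolated} still holds. By \eqref{b2} and the Leibniz rule, each term also decays rapidly with the diameter of these three points in units of $c$. In the counting, they then belong to the same component, so that $r\leq1+\frac{n-3}{2}$. This gives
\begin{equation}\label{double}
\an{\Phi\cdots\big[[\Phi(f),\Phi(g)],\Phi(h)\big]\cdots\Phi}=O(N^{-1/2}).
\end{equation}

\subsection{Two-point function}

For $f,g\in\cD$, we have
\begin{equation}\label{B}
[\Phi(f),\Phi(g)]=\frac1N\sum_\bx B_\bx,\qquad B_\bx=\sum_\by\,[A_\bx(f),A_\by(g)] .
\end{equation}
The two-point function only involves $f\in\cD_-$ and $g\in\cD_+$, and it then equals the expectation value of \eqref{B}.

Around $\bx$, we use the coordinates $(\tau,\bn)=(ct,\exp_\bx c\vec y\,)$. By conformal covariance, $c^{2\D}\an{\mo\mo}$ converges in these coordinates to the Minkowski two-point function, as a distribution. The functions $f$ and $g$ become independent of $\vec y$, and the $\chi_\bx$ stay in a bounded set of test functions. By \eqref{local} and \eqref{cell}, large values of $t$ and $\vec y$ give a uniformly small contribution. The sum over $\by$ thus sets the spatial momentum in \eqref{rho} to zero. Uniformly in $\bx$,
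\begin{equation}
\an{B_\bx}=\Big(N\int d\bn\,\chi_\bx\Big)\int_0^\infty d\omega\ \hat f(-\omega,\bx)\cdot\rho(\omega,\vec0)\,\hat g(\omega,\bx)+o(1).
\end{equation}
The sum over $\bx$ is a Riemann sum, and we get
\begin{equation}\label{two}
\lim_{c\to0}\an{\Phi(f)\Phi(g)}=\big(\overline{f_-},g_+\big).
\end{equation}

\subsection{Fluctuations of the commutator}

The main step is to show that the commutator \eqref{B} becomes a number:
\begin{equation}\label{LLN}
\big\|\big([\Phi(f),\Phi(g)]-\an{[\Phi(f),\Phi(g)]}\big)\Omega\big\|=O(c^\sigma).
\end{equation}
The operators $B_\bx$ contain arbitrarily low frequencies, so \eqref{kill} does not help, and the gap of $cH$ closes in the limit. We control the low frequencies using conformal symmetry. Decreasing $\gamma$ if necessary, we assume $\gamma<\frac12$.

\subsubsection{An uncertainty relation}

For a unit vector $\bx$, consider the conformal Killing vectors
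\begin{equation}\label{CKV}
\xi_\bx=(\bx\cdot\bn)\cos\tau\,\partial_\tau+\sin\tau\,\nabla(\bx\cdot\bn),\qquad \xi'_\bx=(\bx\cdot\bn)\sin\tau\,\partial_\tau-\cos\tau\,\nabla(\bx\cdot\bn).
\end{equation}
Together with $\partial_\tau$, they span an $\mathfrak{sl}(2,\mathbb R)$ algebra. Let $K_\bx$ be the generator of $2(\partial_\tau-\xi_\bx)$, a vector field that vanishes to second order at $(0,\bx)$. We claim that the spectral projectors of $H$ and $K_\bx$ satisfy
\begin{equation}\label{uncert}
\big\|\mathbf 1_{0<H\leq E}\ \mathbf 1_{K_\bx\leq b}\big\|\leq4\,(2Eb)^\gamma .
\end{equation}

By (A1), $\Omega^\perp$ is a sum of lowest-weight modules of this algebra, with weights $h\geq\gamma$. In each module, $K_\bx=2H-H_+-H_-$, where $H_\pm$ are the ladder operators. By the Laguerre recursion relation, $K_\bx$ is multiplication by $k$ on $L^2(\mathbb R_+,dk)$, and the state with $H=h+m$ is
\begin{equation}
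e_m(k)=\sqrt{\frac{m!}{\Gamma(m+2h)}}\ k^{h-\frac12}e^{-k/2}L_m^{2h-1}(k).
\end{equation}
The Hille--Hardy formula \cite{Szego} then yields
\begin{equation}
\operatorname{Tr}\big(e^{-\beta H}e^{-tK_\bx}\big)=\int_0^\infty dk\,\frac{e^{-k(t+\coth\frac\beta2)}}{2\sinh\frac\beta2}\,I_{2h-1}\Big(\frac{k}{\sinh\frac\beta2}\Big)=\frac{e^{-2h\vartheta}}{1-e^{-2\vartheta}},
\end{equation}
where $\cosh\vartheta=\cosh\frac\beta2+t\sinh\frac\beta2$. We take $\beta=1/E$ and $t=1/b$. The squared norm in \eqref{uncert} is at most $e^2$ times this trace, and $e^\vartheta\geq1+(2Eb)^{-1}$. For $2Eb\leq1$, the trace is therefore at most $\frac43(2Eb)^{2\gamma}$, which gives \eqref{uncert}. For $2Eb>1$, the bound is trivial.

\subsubsection{Clustering}

We expand $B_\bx$ in cell operators and collect the terms with $|m|+|m'|+8=R$ into $B_\bx^R$. By \eqref{local}, $B_\bx^R$ is supported in $|\tau|\leq Rc$, $\dist(\bn,\bx)\leq Rc$. In this region, the vector field of $K_\bx$ is $O(R^2c^2)$, its first derivatives are $O(Rc)$, and its higher derivatives are bounded. Commuting $K_\bx$ with a cell operator $A$ of this region thus gives a cell operator with $|[K_\bx,A]|_k\leq CcR^2|A|_{k+1}$. From \eqref{cell}, we deduce
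\begin{equation}\label{BR}
\|B_\bx^R\Omega\|+\|B_\bx^{R\dagger}\Omega\|+c^{-1}\|K_\bx B_\bx^R\Omega\|\leq CR^{-q}.
\end{equation}
The vector $\psi_\bx=(B_\bx-\an{B_\bx})\Omega$ therefore obeys $\|\psi_\bx\|\leq C$ and $\|\mathbf 1_{K_\bx>2^jc}\,\psi_\bx\|\leq C2^{-j}$. Splitting the spectrum of $K_\bx$ dyadically and using \eqref{uncert}, we find
\begin{equation}\label{low}
\|\mathbf 1_{H\leq E}\,\psi_\bx\|\leq C(cE)^\gamma\sum_{j\geq0}2^{j(\gamma-1)}\leq C(cE)^\gamma .
\end{equation}
Moreover, the frequency supports of $f$ and $g$ imply that $\psi_\bx$ has energy at most $E_1/c$, for some fixed $E_1\geq1$.

Fix a small $\nu>0$, and take two cells at distance $\theta\geq c^{1-\nu}$. Let $\Theta$ be a smooth increasing function, equal to $0$ below $1$ and to $1$ above $2$. We set
\begin{equation}
E_0=\frac{c^{-\nu}}{\theta}\leq\frac1c,\qquad \mathsf h(E)=\Theta\Big(\frac{E}{E_0}\Big)-\Theta\Big(\frac{cE}{E_1}\Big)=\int d\tau\,\tilde{\mathsf h}(\tau)\,e^{iE\tau}.
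\end{equation}
Since $\mathsf h(-H)=0$, we have
\begin{equation}\label{split}
\an{\psi_\bx,\psi_\by}=\an{\psi_\bx,\big(1-\Theta(H/E_0)\big)\psi_\by}+\int d\tau\,\tilde{\mathsf h}(\tau)\,\an{[B_\bx^\dagger,\,e^{iH\tau}B_\by e^{-iH\tau}]}.
\end{equation}
By \eqref{low}, the first term is at most $C(cE_0)^{2\gamma}$. The second term is smaller than any power of $c$:
\begin{itemize}
\item For $|\tau|\leq\theta/2$, locality leaves only the terms $B_\bx^R$, $B_\by^{R'}$ with $R+R'\geq\theta/4c$. By \eqref{BR}, the expectation value is $O(c^{\nu q})$, while $|\tilde{\mathsf h}|\leq C/c$.
\item For $|\tau|\geq\theta/2$, the expectation value is bounded and $|\tilde{\mathsf h}|\leq CE_0^{1-q}|\tau|^{-q}$. The integral is at most $C(E_0\theta)^{1-q}=Cc^{\nu(q-1)}$.
\end{itemize}
For closer cells we use $\|\psi_\bx\|\leq C$. Hence, for all pairs,
\begin{equation}
|\an{\psi_\bx,\psi_\by}|\leq C\min\Big(1,\big(c^{1-\nu}/\theta\big)^{2\gamma}\Big).
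\end{equation}
Since $2\gamma<d-1$, the function $\theta^{-2\gamma}$ is integrable on the sphere. Summing over pairs gives $\|N^{-1}\sum_\bx\psi_\bx\|^2\leq Cc^{2\gamma(1-\nu)}$, which proves \eqref{LLN}.

\subsection{Higher-point functions}

By \eqref{kill}, we can replace $f_1$ by $f_{1-}$ in a correlator and commute this operator to the right:
\begin{equation}
\an{\Phi(f_1)\cdots\Phi(f_n)}=\sum_{j=2}^n\an{\Phi(f_2)\cdots[\Phi(f_{1-}),\Phi(f_j)]\cdots\Phi(f_n)} .
\end{equation}
By \eqref{double}, moving each commutator next to the vacuum costs $O(N^{-1/2})$, which is $O(c^{1/2})$. By \eqref{LLN}, \eqref{moments} and the Cauchy--Schwarz inequality, replacing it there by its expectation value $\an{\Phi(f_1)\Phi(f_j)}$ costs $O(c^\sigma)$. This is the recursion of Wick's theorem. Together with \eqref{two}, it proves Result 1(b).

\section{From correlators to the $\cS$-matrix}
\label{sec:S}

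In this section, we combine the two strips and complete the proof of Result 1.

\subsection{Existence of the limit}

For a polynomial $X$ in the smeared fields, let $X_c^\e$ and $X^\e$ denote its evaluation on $\Phi_c^\e$ and on $\phi^\e$. Any correlator \eqref{G} is an inner product $\an{X_c^+\Omega,Y_c^-\Omega}$. Result 1(a) thus follows from \eqref{moments} and the Cauchy--Schwarz inequality.

The correlators are then equicontinuous, and $\cD$ is a countable union of separable Fr\'echet spaces. A diagonal argument provides a subsequence along which they all converge. By Result 1(b),
\begin{equation}
\Big|\lim_{c\to0}\an{X_c^+\Omega,Y_c^-\Omega}\Big|\leq\lim_{c\to0}\|X_c^+\Omega\|\,\|Y_c^-\Omega\|=\big\|X^+|0\rangle\big\|\ \big\|Y^-|0\rangle\big\| .
\end{equation}
The limit therefore depends only on the Fock vectors $X^+|0\rangle$ and $Y^-|0\rangle$, which are dense in $\mathcal F$. It is a sesquilinear form of norm at most one, so it is represented by a unique operator $\cS$ with $\|\cS\|\leq1$. This is \eqref{main}.

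\subsection{Ward identities}
\label{sec:Ward}

The conformal algebra is spanned by $\partial_\tau$, the rotations, and the vectors \eqref{CKV}, where we measure $\tau$ from the outgoing strip. Since these vectors are invariant under $\cT$, they have the same expression on both strips in the coordinates $(u,\bn)$ of \eqref{Phi}. We have $c\,\partial_\tau=\partial_u$ and
\begin{equation}\label{contract}
\begin{aligned}
c\,\xi_\bx&=(\bx\cdot\bn)\cos cu\ \partial_u+c\sin cu\ \nabla(\bx\cdot\bn)&&\xrightarrow{c\to0}\ (\bx\cdot\bn)\,\partial_u,\\
\xi_\bx'&=(\bx\cdot\bn)\,\frac{\sin cu}{c}\ \partial_u-\cos cu\ \nabla(\bx\cdot\bn)&&\xrightarrow{c\to0}\ (\bx\cdot\bn)\,u\,\partial_u-\nabla(\bx\cdot\bn).
\end{aligned}
\end{equation}
The limits are the translations and boosts of $(d+1)$-dimensional Minkowski space acting on $\mathscr I$. The accompanying boosts of the orthonormal frame are proportional to $c\cos cu$ and $\sin cu$, and they disappear in the limit. The variation $\delta_c$ of $\Phi_c^\e$ thus tends to that of a conformal Carrollian primary,
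\begin{equation}
\delta_0=(T+u\alpha)\,\partial_u+Y^A\nabla_A+\D\,\alpha+\tfrac12\nabla_AY_B\,\Sigma^{AB},\qquad\alpha=\frac{\nabla_AY^A}{d-1}.
\end{equation}
Here $T=a^0+\mathbf a\cdot\bn$, $Y$ is a global conformal Killing vector of the sphere, and $\Sigma^{AB}$ rotates the tensor indices.

Multiplication by $e^{\pm icu}$ shifts $\omega$ by $\pm c$. For small $c$, the transposed operator $\delta_c^t$ therefore keeps a given test function in $\cD$, and $\delta_c^tf\to\delta_0^tf$ in $\cD$. By Result 1(a), we can take the limit in the conformal Ward identities. The limiting correlators $G$ satisfy
\begin{equation}
\sum_iG(f_1,\ldots,\delta_0^tf_i,\ldots)=0,
\end{equation}
where the sum runs over the insertions on both strips.

Finite Poincar\'e transformations act on $\hat f$ by phases, conformal maps of the sphere, and angle-dependent rescalings of $\omega$. They preserve $\cD_\pm$ and have smooth orbits, so the Ward identities integrate to the connected group. Applied to \eqref{two}, they show that this action is unitary for \eqref{inner}. By \eqref{contract}, the momentum is $\omega(1,\bn)$. Applied to \eqref{main}, they show that $\cS$ commutes with the induced action on $\mathcal F$.

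\subsection{One-particle states}

In terms of $x=e^{i\tau}\bn$ and the raising operators $P$ of radial quantization, the tensor-valued state $\mo\,\Omega$ equals $e^{i(\D-s)\tau}e^{x\cdot P}|\mo_{i_1\ldots i_s}\rangle\,dx^{i_1}\cdots dx^{i_s}$. Since $x$ is invariant under $\cT$,
\begin{equation}\label{one}
\Phi_c^+(f)\,\Omega=\zeta^2\,\Phi_c^-(f)\,\Omega .
\end{equation}
The free fields \eqref{free} obey the same relation. A correlator with at most one insertion on one of the strips therefore reduces to a correlator on the other strip. By Result 1(b), both $\cS$ and $\cS^\dagger$ are the identity on the vacuum and on one-particle states. This completes the proof of Result 1.

\section{Four-point function from the OPE}
\label{sec:four}

In this section, we prove Result 2. We first write the four-point function as an exact sum over multiplets, and then evaluate the weight of each multiplet as $c\to0$.

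\subsection{Two-particle states}

By the kernel theorem, Result 1 extends to test functions that are not products. Let $f(u_1,\bn_1;u_2,\bn_2)$ be symmetric, with $\hat f$ smooth and compactly supported at positive frequencies. We define
\begin{equation}
\Psi_c^\e=e^{-i\e\pi\D}\int f\ \Phi_c^\e\,\Phi_c^\e\,\Omega,\qquad \psi(p_1,p_2)=\sqrt2\,\varrho\,(\omega_1\omega_2)^{\D-d+1}\hat f .
\end{equation}
The Lorentz scalar $\psi$ is the wavefunction of the corresponding Fock state. The energy of $\Psi^\e_c$ is at most $E/c$, for some fixed $E$.

We parametrize $p_{1,2}=\Lambda_v\frac M2(1,\pm\bn)$, where $\Lambda_v$ is the pure boost to a point $v$ of the unit hyperboloid. We denote its rapidity by $\eta$ and the invariant measure by $dv$. Then
\begin{equation}
\frac{d^dp_1}{\omega_1}\frac{d^dp_2}{\omega_2}=2^{2-d}M^{2d-3}\,dM\,dv\,d\bn .
\end{equation}
We choose $\psi=\sum_a\psi_a(M,v)Y_a(\bn)$ of spin $J$, with $\psi_a$ smooth and compactly supported in $v$ and $M>0$. We have
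\begin{equation}\label{r}
\|\psi\|^2=\int dM\,r,\qquad\an{\psi,\cS\psi}=\int dM\,r\,S_J,\qquad r(M)=2^{2-d}M^{2d-3}\int dv\sum_a|\psi_a|^2 .
\end{equation}

Let $\Pm$ project on the multiplet of $\mo'$. Acting with $\cT$ on both points multiplies \eqref{three} by $e^{i\pi\D'}$, since $J$ is even. The same holds for overlaps with descendants, because $\cT$ commutes with the conformal generators. Hence $\Pm\Psi_c^+=e^{i\pi(\D'-2\D)}\Pm\Psi_c^-$. Writing $\Psi_c=\Psi_c^+$, we obtain the exact relations
\begin{equation}\label{exact}
\|\Psi_c\|^2=\sum_{\mo'}\|\Pm\Psi_c\|^2,\qquad\an{\Psi_c^+,\Psi_c^-}=\sum_{\mo'}e^{-i\pi(\D'-2\D)}\,\|\Pm\Psi_c\|^2 .
\end{equation}

\subsection{Contraction of the Casimirs}
\label{sec:Casimir}

Let $I\subset(0,\infty)$ be a compact interval whose interior contains the support of $r$. We show that, in the limit, only multiplets of spin $J$ with $c\D'\in I$ contribute to \eqref{exact}.

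The quadratic and quartic Casimirs are the squares of the conformal generators $J_{AB}$ and of $J_{[AB}J_{CD]}$. On a multiplet $(\D',J')$, their eigenvalues are \cite{DO}
\begin{equation}
C_2=\D'(\D'-d)+j',\qquad C_4=(\D'-1)(\D'-d+1)\,j',\qquad j'=J'(J'+d-2).
\end{equation}
Under the contraction \eqref{contract}, $c^2C_2$ tends to the squared mass, and $c^2C_4$ tends to the square of the Pauli--Lubanski tensor. On $\psi$, these act as $M^2$ and $M^2j$, with $j=J(J+d-2)$. A polynomial in the rescaled generators acts on $\Psi_c$ by changing the test function, and the new test function converges as in Section \ref{sec:Ward}. By Result 1,
\begin{equation}\label{casimir}
\an{\Psi_c,(c^2C_2)^k\Psi_c}\to\int dM\,r\,M^{2k},\qquad\|c^2(C_4-jC_2)\Psi_c\|\to0 .
\end{equation}

All contributing multiplets have $J'\leq\D'\leq E/c$, so $c^2C_2$ is uniformly bounded on them. The first limit in \eqref{casimir} then implies weak convergence of its spectral measure. We may thus discard the multiplets for which $c^2C_2$ lies outside a small neighbourhood of the values of $M^2$ on the support of $r$. On the remaining ones, $C_2\leq2\D'^2$ shows that $c\D'$ is bounded away from zero. The identity
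\begin{equation}
C_4-jC_2=(j'-j)(\D'-1)(\D'-d+1)-j\,(j'-d+1)
\end{equation}
then shows that $c^2|C_4-jC_2|$ is bounded away from zero when $J'\neq J$. By the second limit in \eqref{casimir}, the total weight of these multiplets tends to zero. Finally, for $J'=J$ we have $c^2C_2=(c\D')^2+O(c)$, so that $c\D'\in I$.

\subsection{Sum over descendants}
\label{sec:descendants}

We now replace the sum over descendants by an integral over boosted primaries. Consider one multiplet $(\D',J)$ with $\D'$ large. Let $\Pi$ project on its primary states, let $U$ be the action of the Lorentz group $SO_0(d,1)$ generated by the rotations and the $\xi'_\bx$, and let $L_i$ be the boost generators. We claim that every smooth vector $\Psi$ of the multiplet satisfies
\begin{equation}\label{Berezin}
0\leq\|\Psi\|^2-\frac1Z\int dv\,\|\Pi\,U(\Lambda_v)^{-1}\Psi\|^2\leq\frac{C}{\D'}\Big(\sum_i\|L_i\Psi\|^2+j\,\|\Psi\|^2\Big),
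\end{equation}
where
\begin{equation}\label{Z}
Z=\int dv\,k(v)=\Big(\frac{4\pi}{\D'}\Big)^{d/2}(1+o(1)),\qquad k(v)=\Big(\cosh\frac\eta2\Big)^{-2\D'}.
\end{equation}

Each boost belongs to one of the $\mathfrak{sl}(2,\mathbb R)$ algebras \eqref{CKV}, for which every primary state has lowest weight $\D'$. A boosted primary is thus a coherent state, and
\begin{equation}\label{coherent}
\Pi\,U(\Lambda_v)\,\Pi=k(v)\,\Pi,\qquad\Pi\,U(\Lambda_v)^{-1}e^{-\beta H}U(\Lambda_v)\,\Pi=\Big(\cosh\frac\beta2+\cosh\eta\,\sinh\frac\beta2\Big)^{-2\D'}\Pi .
\end{equation}
Define $(\mathcal R\Psi)(\Lambda)=\Pi\,U(\Lambda)^{-1}\Psi$. This is a function on the Lorentz group that transforms with spin $J$ under right rotations, and we equip such functions with the $L^2(dv)$ norm. On functions of compact support, the adjoint is $\mathcal R^\dagger F=\int dv\,U(\Lambda_v)F(\Lambda_v)$. The first relation in \eqref{coherent} gives
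\begin{equation}
(\mathcal R\mathcal R^\dagger F)(\Lambda)=\int dv\,k(v)\,F(\Lambda\Lambda_v).
\end{equation}
Right translations are unitary on $L^2$ of the group, so $\|\mathcal R\|^2\leq Z$. This is the first inequality in \eqref{Berezin}.

The map $\mathcal R$ is injective. Indeed, $L_i$ is a combination of a raising and a lowering operator, so by induction on the level, polynomials in the $L_i$ generate all descendants from the primaries. In the polar decomposition $\mathcal R=(\mathcal R\mathcal R^\dagger)^{1/2}W$, the operator $W$ is therefore an isometry, and it intertwines $U$ with left translations. With $F=W\Psi$,
\begin{equation}
Z\|\Psi\|^2-\|\mathcal R\Psi\|^2=\frac12\int dv\,k(v)\,\|F(\,\cdot\,\Lambda_v)-F\|^2\leq\frac1{2d}\int dv\,k(v)\,\eta^2\ \sum_i\|L_i^{\rm right}F\|^2 .
\end{equation}
The left and right Lorentz Casimirs are the same differential operator. Hence $\sum_i(L_i^{\rm right})^2F$ is square integrable, and integration by parts gives
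\begin{equation}
\sum_i\|L_i^{\rm right}F\|^2-j\|F\|^2=\sum_i\|L_i\Psi\|^2-\sum_{i<l}\|J_{il}\Psi\|^2 .
\end{equation}
Since $Z^{-1}\int dv\,k\,\eta^2=O(1/\D')$, this proves \eqref{Berezin}.

We apply \eqref{Berezin} to $\Pm\Psi_c$ for all multiplets of spin $J$ with $M=c\D'\in I$. The projectors commute with $L_i$, and $\|L_i\Psi_c\|$ is bounded by \eqref{moments}. The sum of the errors over all these multiplets is therefore $O(c)$. Furthermore, the second relation in \eqref{coherent} with $\beta=2$, together with $H\leq E/c$, gives
\begin{equation}
\|\Pi\,U(\Lambda_v)^{-1}\Pm\Psi_c\|^2\leq\Big(\frac{e^{E/M}}{\cosh\eta}\Big)^{2\D'}\|\Pm\Psi_c\|^2 .
\end{equation}
Up to an exponentially small total error, we can thus restrict $v$ to a large fixed ball containing the support of the $\psi_a$.

\subsection{Overlap with the primaries}

It remains to integrate \eqref{three} against the test function. Let $\vartheta$ be the angle between $\bn_2$ and $-\bn_1$, so that
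\begin{equation}
\frac D4=1-\sin^2\frac{cu_{12}}{2}-\sin^2\frac\vartheta2 .
\end{equation}
We always have $|D|\leq4$, so the region $|u_{12}|>1/c$ is negligible by the rapid decay of $f$. For $|u_{12}|\leq1/c$, we have $|D|/4\leq\max(\cos^2\frac\vartheta2,\frac14)\leq e^{-\vartheta^2/8}$. After setting $\vartheta=y/\sqrt{\D'}$, the power of $D/4$ in \eqref{three} is dominated by a Gaussian in $y$ and tends to $e^{-y^2/8}$. Dominated convergence gives, up to a phase,
\begin{equation}\label{Laplace}
\an{\mo',a|\Psi_c}=\lambda_{\mo'}\,2^{\D'-2\D}\,c^{2\D-d+1}\Big(\frac{8\pi}{\D'}\Big)^{\frac{d-1}{2}}\left[\int d\bn\ Y_a(\bn)\,\hat f\Big(\frac M2,\bn;\frac M2,-\bn\Big)+o(1)\right],
\end{equation}
uniformly for $M\in I$.

A Lorentz transformation preserves the central sphere of the strip and commutes with $\cT$. For $v$ in our ball, it therefore changes the distance to that sphere by a bounded factor. It follows that the test functions of $U(\Lambda_v)^{-1}\Psi_c$ decay rapidly in $u_1,u_2$, uniformly in $c$ and $v$. By \eqref{contract}, they converge locally uniformly to the test function of $\psi\circ\Lambda_v$. Hence \eqref{Laplace} holds for these vectors uniformly in $v$, with the integral replaced by
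\begin{equation}
\frac{\psi_a(M,v)}{\sqrt2\,\varrho\,(M/2)^{2\D-2d+2}} .
\end{equation}
We square, sum over $a$, integrate over $v$ and divide by $Z$. Using \eqref{r} and \eqref{Z}, the result is $r(M)+o(1)$ multiplied by
\begin{equation}
|\lambda_{\mo'}|^2\,4^{\D'-2\D}\,c^{4\D-2d+2}\Big(\frac{8\pi}{\D'}\Big)^{d-1}\Big(\frac{\D'}{4\pi}\Big)^{\frac d2}\frac{2^{d-2}M^{3-2d}}{2\varrho^2(M/2)^{4\D-4d+4}}=w_{\mo'} .
\end{equation}
In summary, for the multiplets of spin $J$ with $c\D'\in I$,
\begin{equation}\label{final}
\|\Pm\Psi_c\|^2=w_{\mo'}\big(r(c\D')+o(1)\big)+\mathcal E_{\mo'},\qquad\sum_{\mo'}|\mathcal E_{\mo'}|\to0,
\end{equation}
where the $o(1)$ is uniform.

Choosing $r\geq1$ on a given compact interval, and using the boundedness of $\|\Psi_c\|$, we see that the sum of the $w_{\mo'}$ over that interval is bounded. We can therefore insert \eqref{final} into \eqref{exact}. Using Section \ref{sec:Casimir} and \eqref{r}, we obtain \eqref{density} and \eqref{phase} for $\chi=r$. The function $r$ can be the square of any smooth real function of compact support. Polarization and uniform approximation then give the general $\chi$.

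Finally, by Result 1, the limit of $G_c^{2,2}$ along a subsequence and the functions $S_J$ determine each other. The bounded family $G_c^{2,2}$ thus has a single limit point exactly when the sums in \eqref{phase} do. This completes the proof of Result 2.

\section{Examples and consequences}
\label{sec:examples}

In this section, we compare the results with known formulae and show that Result 1 is sharp in two respects.

\paragraph{Two-point function.} For a scalar in $d=3$ with $\D>1$, Equations \eqref{varrho} and \eqref{two} give the kernel $\frac{\pi}{\D-1}(iu_{12}+0)^{2-2\D}\,\delta(\bn_1,\bn_2)$. This is the electric two-point function of \cite{Alday,Review}.

\paragraph{OPE density at fixed spin.} Applying \eqref{density} to a constant sequence, we find that any single CFT satisfying our assumptions obeys
\begin{equation}
\sum_{\substack{\mo'\text{ of spin }J\\ E\leq\D'\leq2E}}\frac{|\lambda_{\mo'}|^2}{\bar\lambda^2(\D')}=\frac E2\,(1+o(1)),\qquad E\to\infty .
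\end{equation}
Fixed-spin asymptotics were derived from the Lorentzian inversion formula in \cite{MZ}. The present derivation needs no Regge bound and includes $J=0$. For a generalized free field, $\D'=2\D+2n+J$, and \eqref{phase} gives $S_J=1$. As a check of the constant in \eqref{weights}, the known spin-zero coefficients \cite{FK} are
\begin{equation}
\frac{|\lambda_{n}|^2}{\operatorname{vol}S^{d-1}}=\frac{2\,(\D-\frac d2+1)_n^2\,(\D)_n^2}{n!\,(\frac d2)_n\,(2\D+n-d+1)_n\,(2\D+n-\frac d2)_n},
\end{equation}
and Stirling's formula gives $|\lambda_n|^2/\bar\lambda^2(2\D+2n)\to1$.

\paragraph{Inelasticity.} Suppose that $S_J$ is continuous on the support of $\chi$. Expanding the square and using Result 2, we get
\begin{equation}
\lim_{c\to0}\sum_{\mo'\text{ of spin }J}w_{\mo'}\,\chi(c\D')\,\big|e^{-i\pi(\D'-2\D)}-S_J(c\D')\big|^2=\int dM\,\chi\,\big(1-|S_J|^2\big).
\end{equation}
The inelasticity is thus the variance of the phases $e^{-i\pi\D'}$. Scattering is elastic exactly when the exchanged dimensions concentrate on a single value modulo $2$ at each energy.

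\paragraph{Contact diagram.} The following comparison is formal, since a truncated perturbation series is not a unitary CFT. For a $\frac{g}{4!}\phi^4$ interaction in AdS$_4$ with $\D=2$, the first-order anomalous dimensions are $\frac{g}{16\pi^2}\delta_{J,0}$ for all $n$ \cite{BSS}. Equation \eqref{phase} gives $S_J=1-\frac{ig}{16\pi}\delta_{J,0}+O(g^2)$. These are the partial waves of the amplitude $\mathcal A_4=-g$ for identical particles, in agreement with the contact result of \cite{Alday,Review}.

\paragraph{An exact $\cS$-matrix.} In $d=2$, consider the theory generated by a spinless vertex operator $V$ of dimension $\D$ and its conjugate. It satisfies (A1)--(A3) with two Hermitian primaries. The map $\cT$ is implemented by $e^{2\pi iL_0}$, and $L_0\in\frac\D2Q^2+\mathbb N$ in the sector of charge $Q$. Keeping track of the phases in \eqref{free}, Result 1(b) gives, at all multiplicities,
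\begin{equation}
\cS=\exp\big[-i\pi\D\,(Q^2-\hat N)\big],
\end{equation}
where $\hat N$ is the particle number. Suppose now that we only keep $\mo=(V+V^\dagger)/\sqrt2$. Its two-particle states have $Q=0$ and $|Q|=2$ with equal probability, so the two-particle block of $\cS$ is $\cos2\pi\D$. Hence $\cS^\dagger\cS\leq1$ cannot be replaced by an equality under our assumptions. Alternating this theory with a generalized free field of the same non-integer dimension shows that subsequences are also needed.

\section{The other side of the glass}
\label{sec:discussion}

We have shown that the Carrollian limit of a bounded sequence of unitary CFTs has the structure of a massless scattering theory. Concerning the consistency question of \cite{Review}, the non-negative form $\|\Psi^+\|^2+\|\Psi^-\|^2+2\operatorname{Re}\an{\Psi^+,\cS\Psi^-}$ on $\mathcal F\oplus\mathcal F$ defines a Hilbert space. It carries a unitary positive-energy representation of the global conformal Carrollian group, and all the limiting correlators are inner products in it. The operator $\cS$ is unitary precisely when the incoming and outgoing Fock spaces coincide there.

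Concerning the role of $c$ as a regulator, Result 1(b) excludes non-Gaussian correlators of the hard modes on a single copy of $\mathscr I$, as long as (A3) holds. These correlators are invariant under all supertranslations, because \eqref{inner} is diagonal in $\omega$ and $\bn$. To avoid Gaussianity in $d\geq3$ with the scaling \eqref{Phi}, the parent correlators must be unbounded. This is reminiscent of the $N\to0$ construction of \cite{CDJ}.

Let us be precise about what has not been shown. Condition (A3) is an assumption, and we have not verified it in an interacting holographic model. It excludes the cubic coupling considered in \cite{Alday,Review}, whose three-point coefficient grows like $c^{-1}$. In $d=3$, this growth is just what is needed to offset the bound $O(c^{(d-1)/2})$ on three-point functions that follows from \eqref{moments} and \eqref{one}. The operator $\cS$ is constructed from the boundary theory, and we have not proved that it equals an independently defined bulk $\cS$-matrix. Amplitudes that vanish with $c$, for instance because of the volume of an internal space, are not resolved by it. Analyticity and crossing are not derived, and the two-dimensional example shows that cluster decomposition needs further input.

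Finally, we have excluded $\omega=0$ and kept the outgoing operators to the left of the incoming ones. In four-dimensional gravity, soft emission is expected to drive exclusive amplitudes between Fock states to zero, which is compatible with $\cS^\dagger\cS\leq1$. The physical information should then reside in inclusive correlators such as $\an{\Phi^-\cdots\Phi^+\cdots\Phi^-}$. Extending the uniform bounds to these orderings is a natural next step.

\end{document}
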